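\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cons}[thm]{Construction}
\newproof{pf}{Proof}
\newproof{potA}{Proof of Theorem \ref{main}}
\newproof{potB}{Proof of Theorem \ref{main2}}

\begin{document}

\begin{frontmatter}

\title{Multicolor Ramsey numbers, multinomial coefficients, and set-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ramsey number $R(k_1,\ldots,k_r)$ is the least $N$ such that every $r$-coloring of the edges of $K_N$ contains, for some $i$, a copy of $K_{k_i}$ in color $i$. The 1935 argument of Erd\H{o}s and Szekeres bounds it from above by a multinomial coefficient $M$. Yang and Mao recently showed that this bound is tight up to a constant factor in the exponent when all the $k_i$ are equal. In this paper, we extend their theorem to all parameters: $R(k_1,\ldots,k_r)\geq M^{1/864}$ for every $r\geq 2$ and all $k_1,\ldots,k_r\geq 3$. The proof combines their theorem with random homomorphisms to graphs with few independent sets. We also treat colorings in which each edge receives $m$ colors. In particular, the logarithm of the set-coloring Ramsey number of $K_k$ has order $rk\log(r/m)$ for all $m\leq r/8$.
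\end{abstract}

\begin{keyword}
Ramsey numbers \sep Erd\H{o}s--Szekeres bound \sep Random homomorphisms \sep Set-colorings
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Let $a=(a_1,\ldots,a_r)$ be a vector of positive integers. A coloring of the edges of a complete graph with colors from $[r]=\{1,\ldots,r\}$ is called an {\it $a$-coloring} if, for each $i$, every clique of color $i$ has at most $a_i$ vertices. We write $n(a)$ for the largest number of vertices of an $a$-coloring. Thus the {\it Ramsey number} $R(k_1,\ldots,k_r)$ equals $n(a)+1$, where $a_i=k_i-1$. When all the $k_i$ equal $k$, we denote it by $R_r(k)$. For example, the sides and the diagonals of a pentagon form a $(2,2)$-coloring of $K_5$, and $R(3,3)=6$.

A color with $a_i=1$ cannot be used at all, and the order of the colors is irrelevant. So we assume throughout that
\[a_1\geq a_2\geq\cdots\geq a_r\geq 2,\qquad A=a_1+\cdots+a_r.\]
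We write $\log$ for the logarithm to base $2$.

The classical upper bound comes from the argument of Erd\H{o}s and Szekeres \cite{ES} in 1935, which Greenwood and Gleason \cite{GG} applied to any number of colors in 1955.

\begin{thm}\label{known1}\cite{ES,GG}
$R(a_1+1,\ldots,a_r+1)\leq M(a):=\dfrac{A!}{a_1!\cdots a_r!}$.
\end{thm}

Lower bounds have been studied separately in different ranges. For two colors, the probabilistic arguments of Erd\H{o}s \cite{E47} and Spencer \cite{Sp} give a fixed power of $M(a)$. The case when $a_1$ grows and all the other parameters are fixed was studied by Alon and R\"odl \cite{AR}, and later by He and Wigderson \cite{HW}. See Brada\v{c} \cite{Br} for recent progress on off-diagonal Ramsey numbers.

In the diagonal case, Abbott's product construction \cite{Ab} gives $R_r(k)\geq 2^{\Omega(rk)}$. The constant in the exponent was improved by Conlon and Ferber \cite{CF}, Wigderson \cite{Wi}, Sawin \cite{Sa} and Brada\v{c} \cite{Br}, among others, but Theorem~\ref{known1} has an extra factor $\log r$ in the exponent. In 2026, OpenAI gave a superexponential lower bound for $R_r(3)$; see \cite{St} for an account. Very recently, Yang and Mao \cite{YM} showed that the factor $\log r$ is needed for every clique size.

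\begin{thm}\label{known2}\cite[Theorem 1.1]{YM}
For all integers $r\geq 2$ and $k\geq 3$, we have $R_r(k)-1\geq r^{rk/80}$.
\end{thm}

When the clique sizes differ, products of diagonal colorings can be far too small. For $a=(t,2,\ldots,2)$ they have at most $t\cdot r^{O(r)}$ vertices, while $M(a)\geq t^{r-1}$. We know of no earlier bound that matches Theorem~\ref{known1} when the number of colors and all the clique sizes vary freely. This leads to the following question.

\vspace{0.3cm}
{\it Q1: Is there an absolute constant $c>0$ such that $R(a_1+1,\ldots,a_r+1)\geq M(a)^c$ for all $r\geq 2$ and all $a$?}
\vspace{0.3cm}

There is a parallel problem for set-colorings. Let $R^m(k_1,\ldots,k_r)$ be the least $N$ with the following property: whenever each edge of $K_N$ receives an $m$-subset of $[r]$, there are a color $i$ and a copy of $K_{k_i}$ all of whose edges contain $i$. These numbers appear in \cite{XSSL,Zh}, and the case $m=r-1$ goes back to Erd\H{o}s and Szemer\'edi \cite{ESz}. Write $R^m_r(k)$ for the diagonal case. Conlon, Fox, He, Mubayi, Suk and Verstra\"ete \cite{CFHMSV} found the order of $\log R^m_r(k)$ when $m/r$ is bounded away from $0$ and $1$. When $m/r$ is small, their lower and upper bounds are $\Omega(rk)$ and $O(rk\log(r/m))$.

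\vspace{0.3cm}
{\it Q2: What is the order of $\log R^m(k_1,\ldots,k_r)$ when each edge receives a small share of the colors?}
\vspace{0.3cm}

The paper is arranged as follows. In Section~\ref{sec:pre}, we bound $\log M(a)$ by a sum of two terms. The first depends on the ranks of the colors, and the second on the ratios $a_1/a_i$. In Section~\ref{sec:blocks}, we match the first term by applying Theorem~\ref{known2} to blocks of colors. In Section~\ref{sec:hom}, we match the second term by a version of the Alon--R\"odl construction that is uniform in all parameters. Together, these answer Q1.

\begin{thm}\label{main}
For all $r\geq 2$ and all integers $a_1\geq\cdots\geq a_r\geq 2$,
\[M(a)^{1/864}\leq \prod_{i=1}^r\left(\frac{A}{a_i}\right)^{a_i/864}\leq R(a_1+1,\ldots,a_r+1)\leq M(a).\]
\end{thm}

So the logarithm of every classical Ramsey number is determined up to an absolute constant factor. In Section~\ref{sec:set}, we combine Theorem~\ref{main} with error-correcting codes and answer Q2 in the following form.

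\begin{thm}\label{main2}
Let $m\geq1$ and $a_1\geq\cdots\geq a_r\geq 2$ be integers with $A\geq 8ma_1$, and put
$\Phi_m(a)=\sum_{i=1}^r a_i\log\frac{A}{ma_i}$. Then
\[\frac{\Phi_m(a)}{9600}\leq \log R^m(a_1+1,\ldots,a_r+1)\leq \Phi_m(a).\]
In particular, $\log R_r^m(k)=\Theta(rk\log(r/m))$, uniformly for $k\geq 3$ and $1\leq m\leq r/8$.
\end{thm}

\section{The multinomial bound}\label{sec:pre}

In this section, we reduce Theorem~\ref{main} to estimates for three simple sums. Define
\[\Phi(a)=\sum_{i=1}^r a_i\log\frac{A}{a_i}.\]
The number $M(a)\prod_i(a_i/A)^{a_i}$ is one term in the expansion of $(\sum_i a_i/A)^A=1$. Hence
\begin{equation}\label{eq:M}
\log M(a)\leq\Phi(a).
\end{equation}
The three sums are
\[S=\sum_{i=2}^r a_i\log(ei),\qquad T=\sum_{i=2}^r a_i\log\frac{a_1}{a_i},\qquad B=\sum_{i=2}^r a_i.\]
The last one will only appear as an error term.

\begin{lem}\label{split}
$\Phi(a)\leq S+T$.
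\end{lem}
\begin{pf}
We have $\Phi(a)=A\log(A/a_1)+T$. Let $x_i=(a_1+\cdots+a_i)/a_1$, so that $x_1=1$, $x_r=A/a_1$ and $x_i\leq i$. The derivative of $y\log y$ is $\log(ey)$. Therefore
\[A\log\frac{A}{a_1}=a_1x_r\log x_r=a_1\sum_{i=2}^r\int_{x_{i-1}}^{x_i}\log(ey)\,dy\leq\sum_{i=2}^r a_i\log(ei)=S,\]
as required. \qed
\end{pf}

Clearly $n(a)$ is nondecreasing in each $a_i$. We will also use Abbott's product construction several times, and include its short proof. For $J\subset[r]$, let $a_J=(a_i)_{i\in J}$.

\begin{lem}\label{product}\cite{Ab}
If $J_1,\ldots,J_h$ are disjoint nonempty subsets of $[r]$, then $n(a)\geq n(a_{J_1})\cdots n(a_{J_h})$.
\end{lem}
\begin{pf}
For each $j$, take an $a_{J_j}$-coloring on a set $V_j$ of size $n(a_{J_j})$, using the colors in $J_j$. If two words of $V_1\times\cdots\times V_h$ first differ in position $j$, give their edge the color of the edge between their $j$th letters. In a clique of color $i\in J_j$, any two words first differ in position $j$. So their $j$th letters are distinct and form a clique of color $i$ in $V_j$, and there are at most $a_i$ of them. \qed
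\end{pf}

\section{Constructions from blocks of colors}\label{sec:blocks}

We now bound $S$ and $B$ in terms of $\log n(a)$. The idea is to cut the ordered list of colors into blocks, and to lower all clique sizes in a block to the smallest one. Since the $a_i$ are nonincreasing, the colors after a block are no larger than this smallest one. So each block can pay for the colors that come next.

\begin{cons}\label{con1}
Let $r\geq 2$ and $h=\lfloor\log r\rfloor$. Let $J_1=\{1,2\}$, and let $J_j=\{2^{j-1}+1,\ldots,2^j\}$ for $2\leq j\leq h$. For each $j\in[h]$, take a largest coloring with colors from $J_j$ in which all monochromatic cliques have at most $a_{2^j}$ vertices. Form the product of these $h$ colorings as in Lemma~\ref{product}.
\end{cons}

\begin{lem}\label{boundS}
For $r\geq 2$, we have $S\leq 720\log n(a)$.
\end{lem}
\begin{pf}
Since $a_i\geq a_{2^j}$ for $i\in J_j$, Construction~\ref{con1} gives an $a$-coloring. Put $w_j=|J_j|\log|J_j|$. Then $w_1=2$, and $w_j=2^{j-1}(j-1)$ for $j\geq 2$. Each block has at least two colors, so Theorem~\ref{known2} with $k=a_{2^j}+1$ gives
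\[\log n(a)\geq\frac1{80}\sum_{j=1}^h w_ja_{2^j}.\]
Each $i$ with $2\leq i\leq r$ satisfies $2^j\leq i<2^{j+1}$ for one $j\in[h]$, and then $a_i\log(ei)\leq a_{2^j}(j+5/2)$. Moreover, $2^j(j+5/2)\leq 9w_j$. For $j=1$ this says $7\leq 18$, and for $j\geq2$ it is equivalent to $2j+5\leq 9(j-1)$. Hence
\[S\leq\sum_{j=1}^h 2^j(j+5/2)a_{2^j}\leq 9\sum_{j=1}^h w_ja_{2^j}\leq 720\log n(a),\]
as claimed. \qed
\end{pf}

For $B$, blocks of two colors suffice.

\begin{lem}\label{boundB}
For $r\geq 2$, we have $B\leq 4\log n(a)$.
\end{lem}
\begin{pf}
Erd\H{o}s \cite{E47} proved that $R(k,k)>2^{k/2}$ for all $k\geq3$. So for each integer $s\geq 2$, we have $n(s,s)\geq\lfloor 2^{(s+1)/2}\rfloor\geq 2^{s/2}$. Apply Lemma~\ref{product} to the blocks $\{2j-1,2j\}$ with $1\leq j\leq r/2$. This gives
\[\log n(a)\geq\frac12\sum_{1\leq j\leq r/2}a_{2j}\geq \frac B4,\]
where the last step uses $a_{2j}\geq a_{2j+1}$. \qed
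\end{pf}

\section{Proof of Theorem~\ref{main}}\label{sec:hom}

It remains to bound $T$. We let each color $i\geq2$ cover a sparse random set of edges, and give all uncovered edges to color $1$, which tolerates the largest cliques. This scheme is due to Alon and R\"odl \cite{AR}. We use it in the form of random homomorphisms \cite{HW,Wi}, with random target graphs as in Sawin \cite{Sa}. What we need is a target graph for every pair of clique sizes, with constants that depend on neither size.

For a graph $G$ with at least one vertex, let $\iota_t(G)$ be the probability that $t$ vertices of $G$, chosen independently and uniformly, span no edge. Repeated vertices are allowed.

\begin{lem}\label{graph}
For all integers $t\geq s\geq 2$, there is a $K_{s+1}$-free graph $G$ with
\[\iota_t(G)\leq\left(4^s(s/t)^{s/16}\right)^t.\]
\end{lem}
\begin{pf}
Put
\[x=t/s,\qquad p=x^{-5/6},\qquad N=\lfloor p^{-(s+1)/2}\rfloor,\qquad \beta=2^sx^{-s/16}.\]
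Since $x\geq 1$, we have $N\geq1$ and $N\geq\frac12x^{5(s+1)/12}$. Let $H$ be the random graph on $N$ vertices with edge probability $p$.

We first show that the expectation of $\iota_t(H)$ is at most $2\beta^t$. Choose the $t$ vertices before the edges of $H$, and let $D$ be the number of distinct vertices chosen. There are two contributions.

\begin{enumerate}[C1]
\item $D\leq t/2$. Then at least $t/2$ of the choices repeat an earlier choice. Given the earlier choices, each choice is a repetition with probability at most $t/N$. Taking a union bound over the positions of the repetitions, we see that this case has probability at most $2^t(t/N)^{t/2}$. (This is trivial if $t\geq N$.) For $s\geq 2$, we have $(5s-7)/12\geq s/8$, and so
\[t/N\leq 2s\,x^{-(5s-7)/12}\leq 2s\,x^{-s/8}.\]
As $8s\leq 4^s$, the contribution of this case is at most $(\sqrt{8s}\,x^{-s/16})^t\leq\beta^t$.

\item $D\geq(t+1)/2$. Then $\binom D2\geq(t^2-1)/8\geq t^2/12$. So the chosen vertices span no edge with probability at most $\exp(-pt^2/12)=\exp(-sty/12)$, where $y=x^{1/6}$. The function $\frac38\ln y-\frac{y}{12}$ is largest at $y=9/2$, where its value is less than $\ln2$. Hence $e^{-y/12}\leq 2y^{-3/8}=2x^{-1/16}$, and this case also contributes at most $\beta^t$.
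\end{enumerate}

Next, the expected number of copies of $K_{s+1}$ in $H$ is
\[\binom N{s+1}p^{s(s+1)/2}\leq\frac{N\,(Np^{(s+1)/2})^s}{(s+1)!}\leq\frac N6.\]
By Markov's inequality, $\iota_t(H)>4\beta^t$ with probability at most $1/2$, and $H$ has more than $N/2$ copies of $K_{s+1}$ with probability at most $1/3$. Fix an $H$ for which neither event occurs, and delete one vertex from each copy. The resulting graph $G$ is $K_{s+1}$-free and has at least $N/2$ vertices. Every $t$-tuple that spans no edge in $G$ spans no edge in $H$. Therefore
\[\iota_t(G)\leq2^t\iota_t(H)\leq2^{t+2}\beta^t\leq(2^s\beta)^t,\]
since $t+2\leq st$. \qed
\end{pf}

\begin{cons}\label{con2}
For $2\leq i\leq r$, let $G_i$ be the graph given by Lemma~\ref{graph} with $s=a_i$ and $t=a_1$. Given $N$, choose maps $f_i:[N]\rightarrow V(G_i)$, $2\leq i\leq r$, independently and uniformly at random. Give the edge $uv$ of $K_N$ the least color $i\geq 2$ such that $f_i(u)f_i(v)$ is an edge of $G_i$. If there is no such $i$, give it color $1$.
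\end{cons}

The next lemma finds a value of $N$ for which Construction~\ref{con2} can give an $a$-coloring.

\begin{lem}\label{boundT}
For $r\geq 2$, we have $T\leq16\log(n(a)+1)+32B$.
\end{lem}
\begin{pf}
Let
\[Q=\prod_{i=2}^r4^{-a_i}(a_1/a_i)^{a_i/16},\]
so that $\log Q=T/16-2B$. It suffices to show that $n(a)\geq\lfloor Q\rfloor$. We may assume that $Q\geq1$, and we apply Construction~\ref{con2} with $N=\lfloor Q\rfloor$.

For $i\geq 2$, the map $f_i$ sends a clique of color $i$ injectively to a clique of $G_i$. So such a clique has at most $a_i$ vertices, for every choice of the maps.

A fixed set of $a_1$ vertices is a clique of color $1$ exactly when its image under each $f_i$ spans no edge. By independence and Lemma~\ref{graph}, this has probability $\prod_{i\geq2}\iota_{a_1}(G_i)\leq Q^{-a_1}$. The expected number of such cliques is at most
\[\binom N{a_1}Q^{-a_1}\leq\frac1{a_1!}<1.\]
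Hence some choice of the maps gives an $a$-coloring of $K_N$. \qed
\end{pf}

We can now put the estimates together.

\begin{potA}
The first inequality is (\ref{eq:M}), and the last is Theorem~\ref{known1}. For the middle one, let $L=\log(n(a)+1)$. Lemmas~\ref{boundB} and~\ref{boundT} give $T\leq16L+128L=144L$. By Lemmas~\ref{split} and~\ref{boundS}, we obtain $\Phi(a)\leq 720L+144L=864L$. \qed
\end{potA}

For example, Theorem~\ref{main} describes the whole transition from the diagonal case to the case of one large clique.

\begin{cor}\label{transition}
Uniformly for $r\geq1$ and $t\geq s\geq3$,
\[\log R(t,\underbrace{s,\ldots,s}_{r})=\Theta\big(rs\log(r+t/s)\big).\]
\end{cor}
\begin{pf}
Here $A=t-1+r(s-1)$. The $r$ equal colors contribute $r(s-1)\log(r+\frac{t-1}{s-1})$ to $\Phi$, which has the stated order. The first color contributes $(t-1)\log(1+\frac{r(s-1)}{t-1})\leq r(s-1)\log e$. Since $r+t/s\geq 2$, this does not change the order. \qed
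\end{pf}

\section{Proof of Theorem~\ref{main2}}\label{sec:set}

Throughout this section, we assume that $A\geq8ma_1$, and we put $\lambda=A/m$. Thus $a_i\leq\lambda/8$ for all $i$, and
\[\Phi_m(a)=\sum_{i=1}^r\psi(a_i),\qquad\text{where }\psi(y)=y\log(\lambda/y).\]
In a set-coloring, a {\it clique of color $i$} is a clique all of whose edges contain $i$.

The upper bound is a weighted form of the Erd\H{o}s--Szekeres recursion for set-colorings; compare \cite{Zh,CFHMSV}.

\begin{lem}\label{setupper}
$\log R^m(a_1+1,\ldots,a_r+1)\leq\Phi_m(a)$.
\end{lem}
\begin{pf}
Let $p_i=a_i/\lambda$. Then $p_i\leq1/8$ and $\sum_ip_i=m$. For a vector $c$ of $r$ positive integers, put $F(c)=\prod_ip_i^{-c_i}$. Suppose that each edge of $K_N$ has $m$ colors, and that each clique of color $i$ has at most $c_i$ vertices. We show by induction on $N$ that $N\leq F(c)-2$. The lemma follows by taking $c=a$.

The case $N=1$ holds since $F(c)\geq8$. Let $N\geq2$, fix a vertex $v$, and let $V_i$ be the set of vertices $u$ such that the edge $uv$ contains $i$. Since $\sum_i|V_i|=m(N-1)$, there is an $i$ with $|V_i|\geq p_i(N-1)>0$. Then $c_i\geq2$, and the cliques of color $i$ inside $V_i$ have at most $c_i-1$ vertices. By induction, $|V_i|\leq p_iF(c)-2$. Hence $N\leq 1+F(c)-2/p_i\leq F(c)-2$. \qed
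\end{pf}

For the lower bound, we deal the ordered colors in turn into $2m$ groups, and use the same ordinary coloring in every group. The vertices are the words of a code. In the diagonal case, this way of combining a coloring with a code is due to Conlon et al.\ \cite{CFHMSV}.

\begin{cons}\label{con3}
Let $g=2m$ and $h=\lfloor r/g\rfloor$. Let $b=(b_1,\ldots,b_h)$, where $b_j=a_{gj}$. Put $q=n(b)$, and fix a $b$-coloring $\chi$ on $[q]$. Let $\mathcal C\subset[q]^g$ be a largest set of words in which any two differ in at least $m$ positions. For distinct $u,v\in\mathcal C$, take the first $m$ positions $l$ with $u_l\neq v_l$, and give the edge $uv$ the corresponding colors $g(\chi(u_lv_l)-1)+l$.
\end{cons}

Note that $r\geq A/a_1\geq8m$, so $h\geq4$. Lemma~\ref{product}, applied to single colors, then gives $q\geq2^h\geq16$.

\begin{lem}\label{setlower}
$R^m(a_1+1,\ldots,a_r+1)>q^{m/2}$.
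\end{lem}
\begin{pf}
In Construction~\ref{con3}, the colors of an edge lie in $[r]$ and are distinct modulo $g$. So each edge has exactly $m$ colors. Consider a clique of color $i=g(j-1)+l$, where $j\in[h]$ and $l\in[g]$. The $l$th letters of its words are distinct and form a clique of color $j$ under $\chi$. So it has at most $b_j=a_{gj}\leq a_i$ vertices.

At most $2^{2m}q^{m}$ words differ from a given word in fewer than $m$ positions. Choosing words greedily, we get $|\mathcal C|\geq(q/4)^m$. This is at least $q^{m/2}$ because $q\geq16$. \qed
\end{pf}

It remains to check that little is lost in passing from $a$ to $b$.

\begin{lem}\label{thin}
$\Phi(b)\geq\dfrac{3}{16m}\Phi_m(a)$.
\end{lem}
\begin{pf}
We have $\sum_{i<g}a_i\leq 2ma_1\leq A/4$, and hence $\sum_{i\geq g}a_i\geq3A/4$. The numbers $\log(\lambda/a_i)$ are positive and nondecreasing in $i$, so
\[\sum_{i<g}\psi(a_i)\leq\frac A4\log\frac\lambda{a_g}\leq\frac13\sum_{i\geq g}\psi(a_i).\]
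For $g\leq i\leq r$ we have $a_i\leq b_{\lfloor i/g\rfloor}$, and each value of $\lfloor i/g\rfloor$ occurs at most $g$ times. Since $\psi$ is increasing on $(0,\lambda/e]$, it follows that
\begin{equation}\label{eq:psi}
\Phi_m(a)\leq\frac43\sum_{i\geq g}\psi(a_i)\leq\frac{8m}3\sum_{j=1}^h\psi(b_j).
\end{equation}
In the same way, the sum $A'=b_1+\cdots+b_h$ satisfies $gA'\geq3A/4$, that is, $A'\geq3\lambda/8$. As $\log(\lambda/b_j)\geq3$ and $\log(8/3)<3/2$, we obtain
\[\log\frac{A'}{b_j}\geq\log\frac\lambda{b_j}-\log\frac83\geq\frac12\log\frac\lambda{b_j}.\]
Thus $\Phi(b)\geq\frac12\sum_j\psi(b_j)$, and (\ref{eq:psi}) completes the proof. \qed
\end{pf}

\begin{potB}
The upper bound is Lemma~\ref{setupper}. For the lower bound, Theorem~\ref{main} gives $\Phi(b)\leq864\log(q+1)$. Since $q\geq16$, we have $\log(q+1)\leq\frac{25}{24}\log q$, so $\Phi(b)\leq900\log q$. By Lemmas~\ref{setlower} and~\ref{thin},
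\[\log R^m(a_1+1,\ldots,a_r+1)\geq\frac m2\cdot\frac1{900}\cdot\frac{3}{16m}\Phi_m(a)=\frac{\Phi_m(a)}{9600}.\]
If all the $a_i$ equal $k-1$, then the hypothesis reads $r\geq8m$, and $\Phi_m(a)=r(k-1)\log(r/m)$. \qed
\end{potB}

\section{Concluding remark}\label{sec:con}

Theorem~\ref{main} shows that every classical Ramsey number is at least a fixed power of its Erd\H{o}s--Szekeres bound. It does not determine the best power, and we have not tried to optimize the constants. On the diagonal, our proof relies on Theorem~\ref{known2} and does not improve it. If the constant $1/80$ there is replaced by $\gamma$, then the same proof gives the exponent $1/(144+9/\gamma)$ in Theorem~\ref{main}.

Some restriction on $m$ is necessary in Theorem~\ref{main2}. When $m=r-1$ and all clique sizes equal $k\geq r$, we have $\Phi_m(a)\geq k-1$, while $\log R_r^{r-1}(k)=O(k\log r/r)$ by \cite{ESz}. It would be interesting to find one expression that gives the order of $\log R^m(k_1,\ldots,k_r)$ for all $m<r$ and all clique sizes.

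\begin{thebibliography}{99}

\bibitem{Ab} H. L. Abbott, Some problems in combinatorial analysis, Ph.D. thesis, University of Alberta, 1965.

\bibitem{AR} N. Alon, V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, Combinatorica 25 (2005) 125--141.

\bibitem{Br} D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793.

\bibitem{CF} D. Conlon, A. Ferber, Lower bounds for multicolor Ramsey numbers, Adv. Math. 378 (2021) 107528.

\bibitem{CFHMSV} D. Conlon, J. Fox, X. He, D. Mubayi, A. Suk, J. Verstra\"ete, Set-coloring Ramsey numbers via codes, arXiv:2206.11371.

\bibitem{E47} P. Erd\H{o}s, Some remarks on the theory of graphs, Bull. Amer. Math. Soc. 53 (1947) 292--294.

\bibitem{ES} P. Erd\H{o}s, G. Szekeres, A combinatorial problem in geometry, Compositio Math. 2 (1935) 463--470.

\bibitem{ESz} P. Erd\H{o}s, E. Szemer\'edi, On a Ramsey type theorem, Period. Math. Hungar. 2 (1972) 295--299.

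\bibitem{GG} R. E. Greenwood, A. M. Gleason, Combinatorial relations and chromatic graphs, Canad. J. Math. 7 (1955) 1--7.

\bibitem{HW} X. He, Y. Wigderson, Multicolor Ramsey numbers via pseudorandom graphs, Electron. J. Combin. 27 (2020) P1.32.

\bibitem{Sa} W. Sawin, An improved lower bound for multicolor Ramsey numbers and a problem of Erd\H{o}s, J. Combin. Theory Ser. A 188 (2022) 105579.

\bibitem{Sp} J. Spencer, Asymptotic lower bounds for Ramsey functions, Discrete Math. 20 (1977) 69--76.

\bibitem{St} R. Steiner, Multicolor Ramsey numbers of odd cycles are superexponential, arXiv:2608.02537.

\bibitem{Wi} Y. Wigderson, An improved lower bound on multicolor Ramsey numbers, Proc. Amer. Math. Soc. 149 (2021) 2371--2374.

\bibitem{XSSL} X. Xu, Z. Shao, W. Su, Z. Li, Set-coloring of edges and multigraph Ramsey numbers, Graphs Combin. 25 (2009) 863--870.

\bibitem{YM} G. Yang, Y. Mao, The logarithm of the multicolour Ramsey number $R_r(k)$ has order of magnitude $rk\log r$, arXiv:2612.46683.

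\bibitem{Zh} X. Zhang, Suitable sets of permutations, packings of triples, and Ramsey's theorem, arXiv preprint, 2018.

\end{thebibliography}

\end{document}
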